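\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The complement of a shifted arrangement]{The homotopy type of the
complement of a shifted coordinate subspace arrangement: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Grbi\'c and Theriault says that the complement of the coordinate
subspace arrangement of a shifted complex has the homotopy type of a wedge of
spheres. A short proof is given, in which the only step with any content is a
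homotopy that moves the coordinates to $1$, one after another, along straight
lines. The same argument counts the spheres, and applies to real and
quaternionic arrangements and to polyhedral products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of a known theorem on the topology of
coordinate subspace arrangements.

For a subset $\sigma$ of $[n]=\{1,\ldots,n\}$, let
\[
L_\sigma=\{z\in\C^n\mid z_i=0\text{ for all }i\in\sigma\}.
\]
A simplicial complex $K$ with vertex set $[n]$ determines the arrangement
$\{L_\sigma\mid\sigma\notin K\}$, whose \emph{complement} is
\[
U(K)=\C^n\setminus\bigcup_{\sigma\notin K}L_\sigma .
\]
The complex $K$ is \emph{shifted} if its vertices can be ordered so that
replacing a vertex of a face by a smaller vertex always produces a face. The
following is the main theorem of~\cite{GT1}.

\begin{theorem}[Grbi\'c--Theriault]
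\label{main}
For every shifted complex $K$, the complement $U(K)$ has the homotopy type of a
wedge of spheres.
\end{theorem}

The original proof uses Mather's Cube Lemma, homotopy actions, and a
face-by-face construction of $K$. Several others have appeared since, each
establishing a more general statement. Grbi\'c and Theriault~\cite{GT2} and
Iriye and Kishimoto~\cite{IK1} treated polyhedral products by inductive analyses
of pushouts. Gruji\'c and Welker~\cite{GW} used discrete Morse theory for
complexes with vertex decomposable Alexander dual. Iriye and Kishimoto reached
shellable and sequentially Cohen--Macaulay duals, first from the stable
splitting of~\cite{BBCG} and Whitehead's theorem~\cite{IK2}, and then from the
fat wedge filtration~\cite{IK3}. Amelotte and Briggs~\cite{AB} recovered the
wedge of spheres by comparing the Hurewicz map with the minimal free resolution
of the Stanley--Reisner ideal.

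The proof given here runs as follows. Replace $U(K)$ by the moment-angle complex
$\Z_K\subseteq(D^2)^n$, and let $L$ and $R$ be the link and the deletion of the
largest vertex. Any vertex can be added to any face of $L$ without leaving $R$.
So one coordinate of a point of $\Z_L$ may move freely through the disc while
the point stays in $\Z_R$. Moving the coordinates to $1$ in turn contracts
$\Z_L$ inside $\Z_R$. This gives
\[
\Z_K\simeq(\Z_R\rtimes S^1)\vee\Sigma^2\Z_L ,
\]
and the theorem follows by induction.

The saving is that the gluing map is shown to be null homotopic by a formula,
with no knowledge of the homotopy type of its source or target. The inductive
hypothesis is therefore just the theorem itself, and no maps or wedge summands
have to be tracked from one stage to the next. The proof needs no fibrations,
homology, Morse matchings or stable splitting of $\Z_K$. It quotes only the four
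textbook facts in Section~\ref{sec:facts}.

Much of the framework is due to others. Induction over links and deletions
appears in \cite{GT1,GT2,IK1,GW}, and we claim no novelty for it or for the aim
of making the link inessential in the deletion. Lemma~\ref{split} is a form of
\cite[Lemma~3.2]{GT1}, and our proof of it begins by collapsing a disc, as in
the proof of \cite[Theorem~3.2]{IK2}. Contracting one coordinate at a time is
used in \cite[Section~3]{GT2} to show that the torus is null homotopic in
$\Z_K$; this is the case $L=\{\emptyset\}$ of Lemma~\ref{null}. Our
contribution is the observation that this contraction works for the whole link
of the largest vertex of a shifted complex, and that nothing more is needed.

The argument also gives the general form of the theorem. A \emph{missing face}
of $K$ is a minimal subset of $[n]$ that is not a face. For pointed spaces
$X_1,\ldots,X_n$, write $\widehat X^I=\bigwedge_{i\in I}X_i$.

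\begin{theorem}
\label{general}
Let $K$ be a complex with vertex set $[n]$, shifted for the usual order, and let
$X_1,\ldots,X_n$ be pointed CW-complexes. Then the polyhedral product
$(\underline{CX},\underline X)^K$ is homotopy equivalent to
\[
W(K)=\bigvee_{(F,I)}\Sigma^{|F|-1}\widehat X^I ,
\]
where $F$ runs over the missing faces of $K$, and $I$ runs over the sets with
$F\subseteq I\subseteq[n]$ and $\min I=\min F$.
\end{theorem}

This is an explicit version of the decomposition conjectured in~\cite{BBCG} and
obtained in~\cite{GT2,IK1}. It includes the real and quaternionic analogues of
Theorem~\ref{main}.

The paper is arranged as follows. Section~\ref{sec:objects} fixes notation and
passes from $U(K)$ to $\Z_K$. Section~\ref{sec:prelim} contains the null
homotopy and the splitting that it produces. Section~\ref{sec:shifted} proves
Theorem~\ref{main}. Section~\ref{sec:ext}, which is not needed for
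Theorem~\ref{main}, proves Theorem~\ref{general}.

\section{The main objects and their basic properties}
\label{sec:objects}

\subsection{Simplicial complexes}
A simplicial complex on the \emph{index set} $[n]$ is a family $K$ of subsets of
$[n]$ that contains $\emptyset$ and is closed under taking subsets. An index $i$
with $\{i\}\notin K$ is a \emph{ghost vertex}. If there are none, $K$ has
\emph{vertex set} $[n]$. As in~\cite{GT1}, this is assumed in
Theorem~\ref{main}; without it $U(K)$ could be a torus. Links, however, may have
ghost vertices.

The \emph{link} and the \emph{deletion} of $n$ are the complexes
\[
L=\{\sigma\subseteq[n-1]\mid\sigma\cup\{n\}\in K\},\qquad
R=\{\sigma\subseteq[n-1]\mid\sigma\in K\}
\]
on the index set $[n-1]$. The link is used only when $\{n\}\in K$.

A shifted complex is always labelled so that its order is the usual one. Thus
$(\sigma\setminus\{v\})\cup\{i\}\in K$ whenever $v\in\sigma\in K$ and $i<v$.

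\subsection{The moment-angle complex}
Let $D^2\subseteq\C$ be the unit disc, with basepoint $1$ and with one cell in
each of the dimensions $0$, $1$ and $2$. For $z\in(D^2)^n$, put
$\sigma(z)=\{i\mid |z_i|<1\}$.

\begin{definition}
The \emph{moment-angle complex} of a complex $K$ on the index set $[n]$ is the
CW-subcomplex
\[
\Z_K=\{z\in(D^2)^n\mid\sigma(z)\in K\}
\]
of $(D^2)^n$, with basepoint $*=(1,\ldots,1)$.
\end{definition}

The next result is due to Buchstaber and Panov~\cite{BP}. A proof is included
for completeness.

\begin{proposition}
\label{retract}
The space $\Z_K$ is a deformation retract of $U(K)$.
\end{proposition}

\begin{proof}
A point $z$ lies in $U(K)$ exactly when $\{i\mid z_i=0\}\in K$. For such $z$,
let $\rho(z)>0$ be the least of $1$ and the numbers $\max_{i\in\tau}|z_i|$,
where $\tau\notin K$. Define a continuous map $r$ by
\[
r(z)_i=z_i/\max\{|z_i|,\rho(z)\}.
\]
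The set $\tau=\sigma(r(z))=\{i\mid |z_i|<\rho(z)\}$ is a face, since otherwise
$\rho(z)\leq\max_{i\in\tau}|z_i|<\rho(z)$. So $r(z)\in\Z_K$. If $z\in\Z_K$, then
every non-face contains an index $i$ with $|z_i|=1$, so $\rho(z)=1$ and
$r(z)=z$. Finally, $r$ multiplies each coordinate by a positive number, so the
segment from $z$ to $r(z)$ stays in $U(K)$.
\end{proof}

\subsection{Standard homotopy equivalences}
\label{sec:facts}
Spaces in this subsection are pointed CW-complexes. Write
$A\rtimes B=(A\times B)/(*\times B)$.
\begin{itemize}
\item[(a)] Collapsing a contractible subcomplex is a homotopy equivalence
\cite[Proposition~0.17]{H}.
\item[(b)] If $A$ is a subcomplex of $X$ and $f\colon A\to Y$ is homotopic to
the constant map to the basepoint, then $Y\cup_fX\simeq Y\vee X/A$
\cite[Proposition~0.18]{H}.
\item[(c)] $\Sigma(A\times B)\simeq\Sigma A\vee\Sigma B\vee\Sigma(A\wedge B)$
\cite[Proposition~4I.1]{H}.
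\item[(d)] $(\Sigma A)\rtimes B\simeq\Sigma A\vee(\Sigma A\wedge B)$. Indeed,
the left side is $A\wedge\Sigma(B_+)$, and
$\Sigma(B_+)\simeq S^1\vee\Sigma B$.
\end{itemize}

\section{A null homotopy and a homotopy decomposition}
\label{sec:prelim}

The two lemmas of this section do not assume that any complex is shifted.

\begin{lemma}
\label{null}
Let $L\subseteq R$ be complexes on the index set $[m]$, and suppose that
\begin{equation}
\label{cond}
\sigma\cup\{i\}\in R\quad\text{for all }\sigma\in L\text{ and all }i\in[m].
\end{equation}
Then the inclusion $\iota\colon\Z_L\to\Z_R$ is null homotopic, by a homotopy
fixing the basepoint.
\end{lemma}

\begin{proof}
For $z\in\Z_L$, $i\in[m]$ and $0\leq t\leq1$, put
\[
h_{i,t}(z)=\big(1,\ldots,1,\ (1-t)z_i+t,\ z_{i+1},\ldots,z_m\big).
\]
Then $\sigma(h_{i,t}(z))\subseteq\sigma(z)\cup\{i\}$, which is a face of $R$
by~\eqref{cond}. So each $h_{i,t}$ is a pointed map $\Z_L\to\Z_R$. Now
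$h_{1,0}=\iota$, $h_{i,1}=h_{i+1,0}$ for $i<m$, and $h_{m,1}$ is constant.
\end{proof}

\begin{lemma}
\label{split}
Let $K$ be a complex on the index set $[n]$ with $\{n\}\in K$, and let $L$ and
$R$ be the link and the deletion of $n$. If $\iota\colon\Z_L\to\Z_R$ is null
homotopic as a pointed map, then
\[
\Z_K\simeq(\Z_R\rtimes S^1)\vee\Sigma^2\Z_L .
\]
\end{lemma}

\begin{proof}
Separating the cases $|z_n|=1$ and $|z_n|<1$ shows that $\Z_K$ is the union of
$\Z_R\times S^1$ and $\Z_L\times D^2$, which meet in $\Z_L\times S^1$. Collapse
the disc $*\times D^2$. By~(a) the homotopy type is unchanged, and the quotient
is the pushout
\[
\xymatrix{
\Z_L\rtimes S^1\ar[r]^-{\iota\rtimes1}\ar[d] & \Z_R\rtimes S^1\ar[d]\\
\Z_L\rtimes D^2\ar[r] & \Z_K/(*\times D^2).
}
\]
A pointed null homotopy of $\iota$ induces one of $\iota\rtimes1$. The left
map is the inclusion of a subcomplex, with quotient
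$\Z_L\wedge(D^2/S^1)=\Sigma^2\Z_L$. Now apply~(b).
\end{proof}

\section{The homotopy type of $\Z_K$ when $K$ is shifted}
\label{sec:shifted}

Let $\W$ be the class of spaces homotopy equivalent to a finite wedge of spheres
of positive dimension, a point being the empty wedge. By
Proposition~\ref{retract}, Theorem~\ref{main} follows from the next statement.

\begin{theorem}
\label{shifted}
If $K$ is a shifted complex with vertex set $[n]$, then $\Z_K\in\W$.
\end{theorem}

\begin{proof}
Induct on $n$. For $n=0$ the space $\Z_K$ is a point. Let $n\geq1$, and let $L$
and $R$ be the link and the deletion of $n$. It is immediate from the definition
that both are shifted.

If $\sigma\in L$ and $i<n$, then replacing $n$ by $i$ in the face
$\sigma\cup\{n\}$ shows that $\sigma\cup\{i\}\in R$. This is
condition~\eqref{cond}, so Lemmas~\ref{null} and~\ref{split} give
\begin{equation}
\label{rec}
\Z_K\simeq(\Z_R\rtimes S^1)\vee\Sigma^2\Z_L .
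\end{equation}

The complex $R$ has vertex set $[n-1]$, so $\Z_R\in\W$ by induction. Hence
$\Z_R\rtimes S^1\in\W$ by~(d).

Suppose that $L$ has $s\geq0$ ghost vertices, and let $L'$ be $L$ regarded as a
complex on its actual vertices. Then $\Z_L\cong\Z_{L'}\times(S^1)^s$, and
$\Z_{L'}\in\W$ by induction. By~(c), if $\Sigma A\in\W$ then
$\Sigma(A\times S^1)\in\W$. Applying this $s$ times gives $\Sigma\Z_L\in\W$.

Thus both summands in~\eqref{rec} lie in $\W$.
\end{proof}

\begin{example}
Let $K$ consist of three isolated vertices. Then $R$ consists of two isolated
vertices, so $\Z_R=\partial(D^2\times D^2)=S^3$. Also $L=\{\emptyset\}$, so
$\Z_L=S^1\times S^1$. By~\eqref{rec}, the complement of the three coordinate
axes in $\C^3$ is homotopy equivalent to
$(S^3\vee S^4)\vee(S^3\vee S^3\vee S^4)$.
\end{example}

\section{Extensions to polyhedral products}
\label{sec:ext}

Fix pointed CW-complexes $X_1,\ldots,X_n$, let $CX_i$ be the reduced cone, and
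give products the compactly generated topology. For $z\in\prod_iCX_i$, put
$\sigma(z)=\{i\mid z_i\notin X_i\}$. The \emph{polyhedral product} is
\[
Z(K)=(\underline{CX},\underline X)^K
=\Big\{z\in\prod_iCX_i\ \Big|\ \sigma(z)\in K\Big\}.
\]
Lemma~\ref{null} holds for these spaces: replace the segment $(1-t)z_i+t$ by the
contraction of $CX_i$ to its basepoint. The proof of Lemma~\ref{split} applies
with $(CX_n,X_n)$ in place of $(D^2,S^1)$. So if $K$ is shifted and
$\{n\}\in K$, then \eqref{cond} holds as before and
\begin{equation}
\label{genrec}
Z(K)\simeq\big(Z(R)\rtimes X_n\big)\vee\big(\Sigma Z(L)\wedge X_n\big).
\end{equation}
It remains only to list the summands.

\begin{proof}[Proof of Theorem~\ref{general}]
Allow $K$ to have ghost vertices, and define $W(K)$ by the same formula. We show
by induction on $n$ that $\Sigma Z(K)\simeq\Sigma W(K)$, and that
$Z(K)\simeq W(K)$ if there are no ghost vertices. For $n=0$ both spaces are
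points.

Let $n\geq1$. The missing faces of $K$ that avoid $n$ are the missing faces of
$R$. According as $n\notin I$ or $n\in I$, they contribute $W(R)$ and
$W(R)\wedge X_n$ to $W(K)$.

Suppose that $n$ is a ghost vertex. The only other missing face is $\{n\}$, so
$W(K)=W(R)\vee(W(R)\wedge X_n)\vee X_n$. Since $Z(K)=Z(R)\times X_n$, the claim
follows from~(c) and induction.

Suppose that $\{n\}\in K$. As $K$ is shifted, it then has no ghost vertices. If
$G\cup\{n\}$ is a missing face of $K$, where $G\subseteq[n-1]$, then $G$ is a
missing face of $L$. Conversely, let $G$ be a missing face of $L$. It is
obtained by adding one vertex to a face of $L$, so $G\in R$ by~\eqref{cond}, and
hence $G\cup\{n\}$ is a missing face of $K$. Therefore
\[
W(K)=W(R)\vee\big(W(R)\wedge X_n\big)\vee\big(\Sigma W(L)\wedge X_n\big).
\]
By induction, $Z(R)\simeq W(R)$ and $\Sigma Z(L)\simeq\Sigma W(L)$. The space
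$W(R)$ is a suspension, because every missing face of $R$ has at least two
elements. So \eqref{genrec} and~(d) give $Z(K)\simeq W(K)$.
\end{proof}

Proposition~\ref{retract} and its proof are valid with $\mathbb{R}^d$ in place
of $\C$. Taking $X_i=S^{d-1}$ gives the following, in which $d=1,2,4$ are the
real, complex and quaternionic cases.

\begin{corollary}
Let $K$ be a shifted complex with vertex set $[n]$, and let $d\geq1$. The
complement of the coordinate subspace arrangement of $K$ in $(\mathbb{R}^d)^n$
is homotopy equivalent to
\[
\bigvee_{(F,I)}S^{(d-1)|I|+|F|-1},
\]
where $(F,I)$ runs over the pairs in Theorem~\ref{general}. \qed
\end{corollary}

Finally, we put Theorem~\ref{general} in the form conjectured in~\cite{BBCG}.
Let $K_I$ be the full subcomplex of $K$ on $I$. The proof is the usual argument
for near-cones, due to Bj\"orner and Kalai~\cite{BK}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{general},
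\[
(\underline{CX},\underline X)^K\simeq
\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma|K_I|\wedge\widehat X^I .
\]
\end{corollary}

\begin{proof}
Fix $I$, and let $v=\min I$. Let $\sigma$ be a face of $K_I$ outside the star of
$v$. Since $K$ is shifted, $(\sigma\setminus\{j\})\cup\{v\}\in K$ for every
$j\in\sigma$. So the boundary of $\sigma$ lies in the star, and
$F=\sigma\cup\{v\}$ is a missing face. Every missing face $F$ with
$v\in F\subseteq I$ arises in this way from exactly one $\sigma$. Collapsing the
star gives $|K_I|\simeq\bigvee_FS^{|F|-2}$, the wedge being over these $F$. Now
compare with Theorem~\ref{general}.
\end{proof}

\end{document}
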